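# The Complexity of Regret-Free Budget Smoothing in Position Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Search engines enforce budgets by withholding advertisers from some of their auctions. Charles, Chakrabarty, Chickering, Devanur and Wang (2013) call such a policy *regret-free* if it throttles every advertiser optimally given the participation of the others. They showed that regret-free policies exist and gave a polynomial-time algorithm for auctions with one slot. We settle the complexity of the multi-slot case. For generalized second-price auctions with any fixed number $k\ge2$ of slots and any positive slot weights, finding a regret-free policy is PPAD-complete, even with two bidders per query. Moreover, for every $\beta>(\sqrt5-1)/2\approx0.618$, it is PPAD-hard to find any budget-feasible policy that gives each advertiser a $\beta$ fraction of her best-response value. On the sparse instances for which we prove this, the fraction $1/3$ is attainable in polynomial time.

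## 1 Introduction

Sponsored search is sold one query at a time. The search engine ranks the eligible advertisers, shows the top few, and charges each a price set by the advertiser ranked just below her. This is the generalized second-price (GSP) auction. Many advertisers have budgets too small to cover all the auctions they could enter, so the platform must decide which auctions each of them sits out. This task is known as *budget smoothing*.

An advertiser would like her budget to go to the auctions with the highest return on investment (ROI). Her ROI depends on her price, and hence on which competitors the platform admits. Charles et al. (2013) therefore asked for policies that are optimal for every advertiser at once, and called them regret-free. They proved existence, gave a polynomial-time algorithm for a single slot, and designed a heuristic for use in practice. Search pages, however, usually carry several ads. To our knowledge, neither an efficient algorithm nor a hardness result has been known for two or more slots.

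### 1.1 Main Contributions

**Exact Policies:** A regret-free policy with rational probabilities and polynomial support always exists, and finding one is in PPAD (Theorem 3). With two or more slots the problem is PPAD-hard, even when each query has two bidders (Theorem 5). The single-slot algorithm therefore has no multi-slot extension unless PPAD can be solved in polynomial time.

**Approximate Policies:** It is PPAD-hard to guarantee each advertiser even 62% of the value she could obtain by choosing her own auctions (Theorem 6). This result assumes only budget feasibility and the value guarantee. The platform may correlate participation arbitrarily, leave budgets unspent, and admit or exclude losing bidders as it pleases.

**An Algorithm for Sparse Markets:** If each advertiser bids on at most $d$ queries and each query has a bounded number of bidders, a $1/d$ fraction can be guaranteed in polynomial time (Theorem 9). Our hard instances have $d=3$. We do not determine the exact approximation threshold between $1/3$ and $0.618$.

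### 1.2 Comparison with Uniform Throttling

Under uniform throttling, an advertiser enters all her auctions with one common probability, independently of everyone else. Chen, Kroer and Kumar (2021b) showed that approximate equilibria of this method are PPAD-complete for single-slot second-price auctions. Liu (2026) extended the hardness to every non-trivial approximation parameter.

Those reductions use the common probability to carry information between auctions. Regret-free policies have no such coupling, and the two notions behave quite differently.

| | One slot | Two bidders per query | Rational solution |
|---|---|---|---|
| Uniform throttling (Chen et al., 2021b) | PPAD-complete to approximate | Efficiently approximable (one slot) | Not always |
| Regret-free smoothing | Polynomial time (Charles et al., 2013) | **PPAD-complete** (two slots) | **Always** |

*Table 1: Comparison of the two notions. Bold entries are proved here.*

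### 1.3 Additional Related Work

Karande, Mehta and Srikant (2013) describe a Google system that selects auctions for budget-constrained advertisers according to objectives such as ROI. Abrams, Mendelevitch and Tomlin (2007) optimize ad delivery under budgets by linear programming.

Another line of work manages budgets by scaling bids. The resulting second-price equilibria are PPAD-hard to find (Chen, Kroer and Kumar, 2021a; Chen and Li, 2025; Liu, 2026). Hansen, Li and Nie (2026) prove hardness for bid scaling in GSP sponsored shopping. In our setting bids never change.

We reduce from the Pure-Circuit problem of Deligkas, Fearnley, Hollender and Melissourgos (2024). We also borrow two devices: passing a signal through the price that one bidder sets for another, as in Chen, Kroer and Kumar (2021b), and purifying a signal with two different budgets, as in Liu (2026).

## 2 Model

There are $n$ advertisers, $m$ query types and $k$ slots with weights $1=\gamma_1\ge\dots\ge\gamma_k>0$. Set $\gamma_\ell=0$ for $\ell>k$. Advertiser $i$ has a budget $B_i>0$ and is eligible for at least one query. Query $j$ has a volume $N_j>0$ and a reserve score $r_j>0$.

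An advertiser eligible for $j$ has a *score* $s_{ij}\ge r_j$, which is her bid times her click rate. She also has a *value* $v_{ij}>0$ for the top slot. Eligible advertisers are ranked by score, with ties broken by a fixed order for each query. All data are rational.

An *auction* is a pair $(j,S)$, where $S$ is a set of advertisers eligible for $j$. For any eligible $i$, whether or not she is in $S$, define:

- her *weight* $\omega_{ij}(S)=\gamma_{\ell+1}$, where $\ell$ is the number of members of $S$ ranked above her;
- her *price* $p_{ij}(S)$, the score of the highest member of $S$ ranked below her, or $r_j$ if there is none;
- her *ROI* $v_{ij}/p_{ij}(S)$.

If she participates, she pays $\omega_{ij}(S)p_{ij}(S)$ and receives $\omega_{ij}(S)v_{ij}$.

A *policy* specifies, for each query $j$, a distribution over sets $S$, listed explicitly. The spend and value of advertiser $i$ are

$$C_i=\sum_jN_j\,\mathbb E\big[\mathbf 1_{i\in S}\,\omega_{ij}(S)p_{ij}(S)\big],\qquad U_i=\sum_jN_j\,\mathbb E\big[\mathbf 1_{i\in S}\,\omega_{ij}(S)v_{ij}\big].$$

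The following definition formalizes the notion of Charles et al. for divisible query volumes.

**Definition 1 (Regret-Free Policy).** A policy is regret-free if every advertiser $i$ satisfies:

1. *Feasibility:* $C_i\le B_i$.
2. *No needless exclusion:* if $C_i<B_i$, she participates in all her queries with probability one.
3. *Best auctions first:* among auctions of positive probability in which her weight is positive, each one that includes her has ROI at least that of each one that excludes her.

Let $\mathrm{OPT}_i$ be the largest value that $i$ can obtain within her budget by replacing $\mathbf 1_{i\in S}$ with arbitrary numbers $y_j(S)\in[0,1]$ in the formulas above. This is a fractional knapsack problem, so Definition 1 implies $U_i=\mathrm{OPT}_i$.

**Definition 2 (Approximately Regret-Free Policy).** A policy is $\beta$-regret-free if $C_i\le B_i$ and $U_i\ge\beta\,\mathrm{OPT}_i$ for all $i$.

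Our hard instances have unit volumes, reserve 1 and $v_{ij}=s_{ij}$. After rescaling, they are markets in which everyone bids one dollar per click. It therefore does not matter whether ROI means clicks per dollar or bid value per dollar.

### 2.1 Connection to Smoothing in Repeated Auctions

Suppose each query type consists of $T$ separate auctions, and the platform picks the participants of each deterministically. Its choices define an empirical distribution, and hence a policy in our sense. An advertiser's best integral choice of auctions falls short of $\mathrm{OPT}_i$ by at most the value of one auction.

The proof of Theorem 6 uses the value guarantee only for advertisers with $\mathrm{OPT}_i\ge B_i$, and its scores and budgets are constants. The rounding loss thus changes $\beta$ by $O(1/T)$, so the hardness also holds for deterministic policies with a large constant $T$.

Small overdrafts do not help either. A policy that meets the value guarantee while overspending by a factor $1+\varepsilon$ is $\beta/(1+\varepsilon)$-regret-free for the budgets $(1+\varepsilon)B_i$.

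## 3 Existence and PPAD Membership

Existence is due to Charles et al. We obtain rationality and PPAD membership by making the fixed-point problem piecewise linear. Prices depend only on lower-ranked participants, so we decide participation from the bottom up. Positions depend only on higher-ranked participants, so we then assign them from the top down.

We use the following result of Etessami and Yannakakis (2010). Suppose a map from a rational box to itself is given by a circuit using $+,-,\min,\max$, rational constants and multiplication by rational constants. Then it has a rational fixed point of polynomial size, and finding one is in PPAD.

**Theorem 3.** *Every instance has a regret-free policy with rational probabilities and polynomial support. Finding one is in PPAD.*

**Proof.** An *option* of advertiser $i$ is a pair $(j,a)$, where $i$ is eligible for $j$ and $a$ is either the reserve or an advertiser ranked below $i$ in $j$. An option determines her price. Sort her $L_i$ options by non-increasing ROI, and let $o_i(j,a)\in\{1,\dots,L_i\}$ be the index of $(j,a)$.

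We associate a policy with each $t\in\prod_i[0,L_i]$. Fix a query $j$, number its advertisers $1,\dots,q$ from the bottom, and let $0$ denote the reserve.

*Upward pass.* Set $f_1(0)=1$. For $i=1,\dots,q$ and $a<i$, define

$$h(a,i)=\min\big\{f_i(a),\ \max\{0,\ t_i-o_i(j,a)+1\}\big\},$$

$$f_{i+1}(a)=f_i(a)-h(a,i),\qquad f_{i+1}(i)=\sum_{a<i}h(a,i).$$

Each $f_i$ is a probability vector, and

$$\sum_{a<i}h(a,i)=f_{q+1}(i)+\sum_{b>i}h(i,b).\tag{1}$$

*Downward pass.* For $i=q,\dots,1$, set

$$w(i,1)=f_{q+1}(i),\qquad w(i,\ell)=\sum_{b>i}z(i,b,\ell-1)\quad(\ell\ge2),$$

and define $z(\cdot,i,\cdot)$ as follows. By (1) and induction, the vectors $h(\cdot,i)$ and $w(i,\cdot)$ have the same sum. Lay out each as consecutive intervals starting at zero. Let $z(a,i,\ell)$ be the length of the intersection of the intervals for $h(a,i)$ and $w(i,\ell)$. Then

$$\sum_\ell z(a,i,\ell)=h(a,i),\qquad \sum_az(a,i,\ell)=w(i,\ell).$$

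These numbers form a unit flow in an acyclic graph. The source sends $f_{q+1}(i)$ to node $(i,1)$ for each $i\ge0$. Node $(i,\ell)$ sends $z(a,i,\ell)$ to $(a,\ell+1)$, and the nodes $(0,\ell)$ are sinks.

Decompose the flow into polynomially many paths, and read each path as a set of participants. In the resulting distribution:

- advertiser $i$ participates in position $\ell$, directly above $a$, with probability $z(a,i,\ell)$;
- she is excluded while $a$ is the next participant below her with probability $f_{q+1}(a)+\sum_{b>i}h(a,b)=f_i(a)-h(a,i)$.

Her spend $C_i(t)$ is a linear combination of the numbers $z$. The map

$$t_i\ \longmapsto\ \min\big\{L_i,\ \max\{0,\ t_i+B_i-C_i(t)\}\big\}$$

is therefore computed by a polynomial-size circuit of the required kind.

Consider a fixed point. We cannot have $t_i=0$, since then $C_i=0<B_i$. If $0<t_i<L_i$, then $C_i=B_i$. If $t_i=L_i$, then $C_i\le B_i$ and $i$ always participates. This proves conditions 1 and 2.

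If she sometimes participates at index $o$, then $t_i>o-1$. If she is sometimes excluded at index $o'$, then $t_i<o'$. Hence $o\le o'$, which proves condition 3. ∎

## 4 Complexity of Multi-Slot Budget Smoothing

With two slots, an advertiser can win a slot and simultaneously set the price of another winner. Her decision to spend in one query then drains a competitor's budget and removes that competitor from other queries. We show that these effects can simulate a cyclic logical circuit.

A *Pure-Circuit* instance consists of nodes and gates. Each node is the output of exactly one gate, and the nodes within a gate are distinct. A solution assigns each node $u$ a value $\chi(u)\in\{0,1,\bot\}$, subject to the following rules.

- **NOT** (one input) and **NOR** (two inputs): the output is 1 if all inputs are 0, and is 0 if some input is 1.
- **NPURIFY** (one input, two outputs): both outputs obey the NOT rule, and at least one output is always in $\{0,1\}$.

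The *interaction graph* has an edge from each input of a gate to each of its outputs.

**Theorem 4** (Deligkas et al., 2024; Chen and Li, 2025; see Liu, 2026, for this formulation). *Pure-Circuit is PPAD-complete, even when every node of the interaction graph has out-degree one or two.*

### 4.1 Hardness with Two Bidders Per Query

**Theorem 5.** *For every fixed $k\ge2$ and positive slot weights, finding a regret-free policy is PPAD-complete, even when each query has two eligible advertisers.*

**Proof.** Membership is Theorem 3. For hardness, create one advertiser with budget 6 for each gate. For each node $u$ and each gate that takes $u$ as an input, create a query with two bidders:

- The advertiser of the gate that takes $u$ as an input has score 65.
- The advertiser of the gate that outputs $u$, called the *writer*, has score 7 if $u$ is the second output of an NPURIFY gate, and score 8 otherwise.

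Each advertiser is eligible for at most five queries and always has positive weight. Given a regret-free policy, set $\chi(u)=1$ if the writer always participates in all queries of $u$. Set $\chi(u)=0$ if she never participates in any, and $\chi(u)=\bot$ otherwise.

Suppose all inputs of a gate are 0. Its advertiser faces price 1 everywhere and spends at most 5. By condition 2, all her outputs are 1.

Suppose some input is 1. Full participation in that query would cost her at least 7, so she is excluded from an auction with ROI at least $65/8>8$. Her output queries have ROI at most 8. By condition 3, all her outputs are 0.

Finally, suppose the second output of an NPURIFY gate is not 0. Its advertiser then participates at ROI 7, so she is never excluded at ROI 8. Hence the first output is 1. ∎

### 4.2 Hardness of Finding Approximately Regret-Free Policies

The preceding reduction relies on advertisers following their priorities exactly. Under Definition 2, an advertiser may waste a $1-\beta$ fraction of her budget, and the platform can direct that money toward disrupting the reduction. Our main result shows that the problem stays hard despite this freedom.

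**Theorem 6.** *Fix $k\ge2$, positive slot weights, and $\beta\in\big(\tfrac{\sqrt5-1}2,\,1\big]$. Finding a $\beta$-regret-free policy is PPAD-hard. This holds even when each advertiser is eligible for at most three queries, each query has a bounded number of bidders, and all scores and budgets come from a fixed finite set.*

We begin with an informal description. Each node gets a query and a *gate advertiser*, who is the lowest bidder in that query and one of the highest in the queries of her inputs. If her inputs offer no bargains, she must spend about $\beta$ of her budget on her own query. If they do offer bargains, she can spend at most about $1-\beta$ on it.

Two crowds of small advertisers sharpen this weak signal. *Fillers* occupy the auctions that the gate advertiser skips, which makes those auctions expensive for everyone above. *Absorbers* buy the bargains that she creates, up to a capacity $\kappa$ measured in units of her budget.

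The absorbers also need only a $\beta$ fraction of their optimum. They remove the low signal if $\beta\kappa>1-\beta$, and cannot remove the high signal if $\kappa<\beta$. Such a $\kappa$ exists precisely when $\beta^2+\beta>1$.

We now give the construction. We may assume that $\beta<1$ is rational. Write $\gamma=\gamma_2$, choose a rational $\kappa$ with $(1-\beta)/\beta<\kappa<\beta$, and set

$$\eta=\tfrac15\min\{\beta-\kappa,\ \beta\kappa+\beta-1\},\qquad c=\frac\gamma2,\qquad \theta=\frac{\gamma\eta^2}2,\qquad \xi=\eta\theta c,$$

$$R=\frac{2k+4}\xi,\qquad H=\frac{R^2}\eta,\qquad K=\Big\lceil\frac{2kH}{\gamma c}\Big\rceil.$$

For each node $v$, let $c_v=\theta c$ if $v$ is the second output of an NPURIFY gate, and $c_v=c$ otherwise. Note that $\xi\le\eta c_v$.

Create an advertiser $g_v$ with budget $c_v$ and a query $Q_v$. The advertisers eligible for $Q_v$ are, from top to bottom:

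| Role | Number | Score | Budget of each |
|---|---|---|---|
| Readers $g_w$, for the out-neighbours $w$ of $v$, larger budget first | at most 2 | $H$ | $c_w$ |
| Absorbers | $K$ | $H$ | $\kappa c_vR/(\gamma K)$ |
| Fillers | $K$ | $H$ | $2k/K$ |
| $g_v$ | 1 | $R$ | $c_v$ |

Absorbers and fillers are eligible for no other query.

Fix a $\beta$-regret-free policy. Let $x_v$ be the spend of $g_v$ in $Q_v$. Call an auction of $Q_v$ a *bargain* if it includes $g_v$ but no absorber or filler, and let $\pi_v$ be the probability of a bargain.

The next two lemmas are proved in Appendix A. The first shows that a query amplifies the spend of its gate advertiser. The second shows how she responds to her inputs.

**Lemma 7.** *For every node $v$:*

*(a) If $x_v\ge(\beta-3\eta)c_v$, then $\pi_v\ge\xi$.*

*(b) If $x_v\le(1-\beta+2\eta)c_v$, then $\pi_v\le2c/H$.*

**Lemma 8.** *For every node $v$:*

*(a) If $\pi_u\le\eta^2c_v/R$ for every in-neighbour $u$, then $x_v\ge(\beta-3\eta)c_v$.*

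*(b) If $\pi_u\ge2c_v/(\gamma R)$ for some in-neighbour $u$, then $x_v\le(1-\beta+2\eta)c_v$.*

**Proof of Theorem 6.** Set $\chi(v)=0$ if $\pi_v\le2c/H$, set $\chi(v)=1$ if $\pi_v\ge\xi$, and set $\chi(v)=\bot$ otherwise. For every $v$, our constants satisfy

$$\frac{2c}H\ \le\ \frac{\eta^2c_v}R\ <\ \frac{2c_v}{\gamma R}\ \le\ \frac1R\ \le\ \xi.$$

If all inputs of $v$ are 0, Lemmas 8(a) and 7(a) give $\chi(v)=1$. If some input is 1, Lemmas 8(b) and 7(b) give $\chi(v)=0$.

It remains to check purification. Consider an NPURIFY gate with input $u$ and outputs $v,w$, so that $c_v=c$ and $c_w=\theta c$. If $\pi_u\le\eta^2c/R$, then $\chi(v)=1$. Otherwise,

$$\pi_u>\frac{\eta^2c}R=\frac{2c_w}{\gamma R},$$

so $\chi(w)=0$. Thus $\chi$ solves the Pure-Circuit instance. All parameters are constants, so the reduction takes polynomial time. ∎

### 4.3 An Algorithm for Sparse Markets

Dividing each budget in advance removes the interaction between queries, at a bounded cost in value.

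**Theorem 9.** *Fix $q$. If each query has at most $q$ eligible advertisers and each advertiser is eligible for at most $d$ queries, a $1/d$-regret-free policy can be computed in polynomial time.*

**Proof.** Treat each query as a separate market with budgets $B_i/d$. For such a market, the circuit of Theorem 3 has a bounded number of $\min$ and $\max$ gates. Enumerating which argument each gate selects reduces the fixed-point problem to a bounded number of linear programs.

The resulting regret-free policies together respect all budgets. Let $\mathrm{OPT}_{ij}(b)$ be the best-response value of $i$ in query $j$ with budget $b$. Scaling down a best response gives

$$U_i=\sum_j\mathrm{OPT}_{ij}(B_i/d)\ \ge\ \frac1d\sum_j\mathrm{OPT}_{ij}(B_i)\ \ge\ \frac1d\,\mathrm{OPT}_i.\qquad∎$$

## 5 Conclusion and Future Work

Regret-free budget smoothing becomes PPAD-complete as soon as a second slot is sold, however small its weight. Unless PPAD can be solved in polynomial time, no efficient algorithm or adjustment dynamics can always give each advertiser 62% of her best-response value.

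The exact approximation threshold remains open, as does the existence of a constant-factor algorithm without sparsity assumptions. It would also be useful to understand markets in which each advertiser has the same score on all her queries.

## References

- Z. Abrams, O. Mendelevitch and J. Tomlin. Optimal delivery of sponsored search advertisements subject to budget constraints. *EC*, 2007.
- D. Charles, D. Chakrabarty, M. Chickering, N. Devanur and L. Wang. Budget smoothing for internet ad auctions: a game theoretic approach. *EC*, 2013.
- X. Chen, C. Kroer and R. Kumar. The complexity of pacing for second-price auctions. arXiv:2103.13969, 2021a.
- X. Chen, C. Kroer and R. Kumar. Throttling equilibria in auction markets. arXiv:2107.10923, 2021b.
- X. Chen and Y. Li. Constant inapproximability of pacing equilibria in second-price auctions. 2025.
- A. Deligkas, J. Fearnley, A. Hollender and T. Melissourgos. Pure-Circuit: tight inapproximability for PPAD. *Journal of the ACM*, 2024.
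- K. Etessami and M. Yannakakis. On the complexity of Nash equilibria and other fixed points. *SIAM Journal on Computing*, 2010.
- K. A. Hansen, Y. Li and X. Nie. Complexity of autobidding equilibria in GSP sponsored shopping. arXiv:2610.13716, 2026.
- C. Karande, A. Mehta and R. Srikant. Optimizing budget constrained spend in search advertising. *WSDM*, 2013.
- Z. Liu. Tight inapproximability of pacing and throttling equilibria in second-price auctions. arXiv:2608.16682, 2026.

## A Appendix: Missing Proofs

The *exposure* of advertiser $i$ in query $j$ is $\mathbb E[\mathbf 1_{i\in S}\,\omega_{ij}(S)]$. Her value there is her score times her exposure. Exposures in one query sum to at most $k$. Since $g_v$ always faces price 1 in $Q_v$, her exposure there equals $x_v$.

We first show that three kinds of auctions are rare.

**Lemma 10.** *In each query $Q_v$:*

*(a) The event $D$ that at least two advertisers of score $H$ participate has probability at most $1/R$. Two readers participate together with probability at most $c/H$.*

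*(b) The event $E$ that $|S|\le1$ and $S$ contains neither a filler nor $g_v$ has probability less than $c/H$.*

*(c) The event that $S$ contains only readers, including $S=\emptyset$, has probability at most $2c/H$.*

**Proof.** (a) On $D$, the top participant pays $H$. The budgets of all advertisers of score $H$ sum to at most $2c+R/2+2k\le R$. Hence $\Pr[D]\le R/H\le1/R$. When two readers participate, the upper one pays $H$, and her budget is at most $c$.

(b) On $E$, every filler has weight at least $\gamma$ and price 1. Suppose $\Pr[E]\ge c/H$. Since $\gamma c/H\ge2k/K$, each filler could spend her whole budget on these auctions, so her optimum is at least $2kH/K$. Each filler therefore has exposure at least $2k\beta/K$. The total is at least $2k\beta>k$, a contradiction.

(c) Such an auction either lies in $E$ or contains two readers. Apply (a) and (b). ∎

### A.1 Proof of Lemma 7

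Let $y$ be the probability that $S$ consists of $g_v$ and exactly one absorber. In such an auction the absorber pays $R$, and $g_v$ has weight $\gamma$. The absorbers' budgets sum to $\kappa c_vR/\gamma$, so

$$\gamma y\le\kappa c_v\qquad\text{and}\qquad\gamma y\le x_v.\tag{2}$$

**Part (a).** Consider an auction that includes $g_v$, is not counted by $y$, and has $S\ne\{g_v\}$. Either it lies in $D$, or its only other participant is a reader or filler who pays $R$. These auctions have total probability at most

$$\frac1R+\frac{2c+2k}R\le\xi.$$

Since $S=\{g_v\}$ is a bargain, $x_v\le\pi_v+\gamma y+\xi$. By (2),

$$\pi_v\ \ge\ (\beta-3\eta-\kappa)c_v-\xi\ \ge\ 2\eta c_v-\xi\ \ge\ \xi.$$

**Part (b).** Suppose $\pi_v>2c/H$. By Lemma 10(a), bargains with at most one reader have probability greater than $c/H$. In these auctions every absorber has weight at least $\gamma$ and price $R$.

Her budget is at most $R/(2K)\le\gamma Rc/H$, so she could spend all of it there. Her exposure must therefore be at least $\beta/R$ times her budget. The total exposure of the absorbers is thus at least $\beta\kappa c_v/\gamma$.

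An auction containing an absorber is counted by $y$, lies in $E$, or lies in $D$. By Lemma 10, the same total exposure is at most

$$y+\frac cH+\frac kR\le y+\xi.$$

Combining these bounds with (2) gives

$$x_v\ \ge\ \gamma y\ \ge\ \beta\kappa c_v-\xi\ \ge\ (1-\beta+4\eta)c_v,$$

which contradicts the hypothesis. ∎

### A.2 Proof of Lemma 8

In an input query, the price faced by $g_v$ is $H$, $R$ or 1. Price $R$ occurs only in bargains, and price 1 only when $S$ contains only readers. She has at most two input queries. By Lemma 10(c), her total value from price-1 auctions in those queries is at most $4c$.

**Part (a).** Her value from price-$H$ auctions equals her spend on them, which is at most $c_v$. Her total value from input queries is therefore at most

$$c_v+2H\cdot\frac{\eta^2c_v}R+4c\ =\ c_v+4c+2\eta c_vR\ \le\ 3\eta c_vR,$$

where we used $\eta c_vR\ge\xi R=2k+4$.

In $Q_v$, she has weight at least $\gamma$ and price 1 outside the event $D$. Since $\gamma(1-\Pr[D])\ge\gamma/2\ge c_v$, she could spend her whole budget there. Her optimum is thus at least $c_vR$. Consequently,

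$$Rx_v+3\eta c_vR\ge\beta c_vR,$$

which is the claim.

**Part (b).** Suppose the other reader of $Q_u$ is ranked below $g_v$. Her budget is then at most $c_v$, and she pays at least $\gamma R$ in every bargain that includes her. Such bargains have probability at most $c_v/(\gamma R)$.

Hence, whether or not such a reader exists, with probability at least $c_v/(\gamma R)$ the auction is a bargain with no participating reader below $g_v$. In these auctions $g_v$ has weight at least $\gamma$ and price $R$. She could spend her whole budget on them, so her optimum is at least $c_vH/R=c_vR/\eta$.

She spends at most $c_v-x_v$ in her input queries. Her ROI there is at most $R/\eta$ whenever the price is not 1. Therefore

$$\frac{\beta c_vR}\eta\ \le\ Rx_v+\frac R\eta(c_v-x_v)+4c.$$

Rearranging, and using $x_v\le c_v$ and $4c/R\le\xi\le c_v$, we obtain

$$x_v\ \le\ (1-\beta)c_v+\eta x_v+\frac{4c\eta}R\ \le\ (1-\beta+2\eta)c_v.\qquad∎$$
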